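\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

\title[The group configuration for subfactor planar algebras]{The group configuration for subfactor planar algebras and a converse of Ore's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{intermediate subfactors; biprojections; modular lattices; projective geometries; subfactor planar algebras}

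\begin{document}

\begin{abstract}
An irreducible subfactor planar algebra is Dedekind if its biprojections are all normal. When they also form a distributive lattice, one minimal projection generates the identity biprojection, which extends a theorem of Ore. This paper studies what happens when distributivity fails. The main result is a group configuration theorem, valid for any irreducible finite index subfactor: six intermediate subfactors forming commuting squares in the pattern of the edges of a tetrahedron come from a finite group. In particular the index is an integer and the depth is finite. It follows that a projective geometry of normal biprojections, of rank at least three, is defined over a finite field. Together with a Goldman-type theorem in rank two, this gives the exact number of generators of any Dedekind subfactor planar algebra, and the only obstruction to single generation turns out to be the classical one. We also obtain finite modular lattices which no Dedekind subfactor realizes.
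\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ore \cite{ore}, the cyclic groups are the finite groups with a distributive subgroup lattice. This led S. Palcoux \cite{p1} to call an irreducible subfactor planar algebra \emph{Dedekind} if its biprojections are normal in the sense of T. Teruya \cite{ter}, and \emph{cyclic} if in addition their lattice is distributive. He proved that a cyclic one is \emph{w-cyclic}, meaning that some minimal $2$-box projection generates the identity biprojection. He later removed the normality assumption \cite{p2}. The converse is false, and \cite{p1} asks for a complete characterization.

For a finite abelian group the situation is clear. Both distributivity and single generation fail exactly when there is a quotient $(\mathbb{Z}/p)^m$ with $m\ge2$, that is, a projective geometry at the top of the lattice.

\begin{question}\label{q}
Does a projective geometry of normal biprojections come from a finite field?
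\end{question}

Numerically, nothing suggests so. If the geometry has rank $m$ and $q+1$ points on each line, then the index is of the form $t^m$, and positivity of the trace gives only
$$t\in\{q,q^2,\dots,q^{m-2}\}\cup[q^{m-1},\infty),$$
a discrete series followed by a continuous one. Neither $t$ nor the depth is visibly constrained any further. Our main result shows that a small configuration of intermediate subfactors already forces a group to appear.

\begin{theorem}\label{introA}
Let $(N\subseteq M)$ be an irreducible finite index subfactor. Label the six edges of the complete graph $K_4$ by intermediate subfactors $P_a$, all of index $t>1$ over $N$. Assume that:
\begin{itemize}
\item[(1)] any two of them generate a subfactor of index $t^2$ over $N$;
\item[(2)] $P_a\subseteq P_b\vee P_c$ whenever $a,b,c$ form a triangle;
\item[(3)] the multiplication $P_a\otimes_NP_b\otimes_NP_c\to M$ is unitary whenever $a,b,c$ form a spanning tree.
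\end{itemize}
Then the six biprojections lie in a planar subalgebra isomorphic to that of a finite group-subgroup subfactor. In particular $t$ is an integer and $(N\subseteq M)$ has finite depth.
\end{theorem}

The general form is Theorem \ref{main}. Its proof uses the third dimension of the configuration to let each $P_a$ cross itself. The result is a symmetric tensor category, to which the Doplicher--Roberts theorem applies.

Let $\cA(q,k,m)$ be the planar algebra of the inclusion of groups
$$GL_k(\F_q)\subseteq(\F_q^k)^{m}\rtimes GL_k(\F_q).$$
It is Dedekind, of index $q^{km}$, and its biprojections form the subspace lattice of $\F_q^m$. We say that a planar algebra is \emph{of type $(q,k,m)$} if it contains $\cA(q,k,m)$ as a planar subalgebra and has no other biprojections. Such a planar algebra has finite depth. In rank at least three, the answer to Question \ref{q} is yes.

\begin{theorem}\label{introB}
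A Dedekind subfactor planar algebra whose lattice is a projective geometry of rank $m\ge3$ is of type $(q,k,m)$, for some prime power $q$ and some integer $k\ge1$.
\end{theorem}

In rank two the answer is no (Examples \ref{fib}). It becomes yes again at the smallest possible index (Theorem \ref{two}), and that is the only rank two case which obstructs generation. We obtain the following converse of Ore's theorem.

\begin{theorem}\label{introC}
Let $\cP$ be a Dedekind subfactor planar algebra of index $>1$. The least number of minimal $2$-box projections generating the identity biprojection is the maximum of $1$ and of the numbers $\lceil m/k\rceil$, over the biprojections $b$ such that $\cP(b\le id)$ is of some type $(q,k,m)$.

In particular, $\cP$ is w-cyclic if and only if no $\cP(b\le id)$ is of a type $(q,k,k+1)$.
\end{theorem}

Y. Watatani \cite{wa} asked which finite lattices are lattices of intermediate subfactors, and showed that commuting and cocommuting squares give the modular law. F. Xu \cite{xu} realized the lattices of height two with an even number of atoms. A negative solution of the analogous problem for finite algebras was announced recently \cite{oai}. For Dedekind subfactors, we show that modularity is not sufficient, and we solve the problem for complemented lattices without a direct factor of height two (Section \ref{real}). We do not settle Watatani's problem for arbitrary subfactors.

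The commutative models of our arguments are classical. The group attached to $K_4$ comes from the generalized associativity equation \cite{abh}. It appears in F. Mat\'u\v{s}'s work on matroids \cite{mat}, and as the group configuration of Zilber and Hrushovski in model theory \cite{pil}. Desargues' law for permuting equivalence relations is due to B. J\'onsson \cite{jon}. Theorem \ref{two} is in the spirit of M. Izumi's characterization of Frobenius group subfactors \cite{iz}. The count in Theorem \ref{introC} follows P. Hall \cite{hall}, W. Gasch\"utz \cite{gas} and the Euler totient of \cite{p3}.

\section{The group configuration for finite sets}

Let $E$ be a finite simple matroid. Its elements are \emph{points} and its flats of rank two are \emph{lines}. A \emph{triple} is a set of three distinct collinear points.

\begin{definition}
A \emph{Pasch configuration} $(a;b,c;d,e;f)$ consists of six points such that $\{a,b,c\}$, $\{a,d,e\}$, $\{b,d,f\}$, $\{c,e,f\}$ are triples on four distinct lines.

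For a point $a$, let $\Gamma_a$ be the graph whose vertices are the pairs $\{b,c\}$ forming a triple with $a$. Each Pasch configuration $(a;b,c;d,e;f)$ gives an edge between $\{b,c\}$ and $\{d,e\}$. We call $E$ \emph{Pasch-connected} if:
\begin{itemize}
\item[(P1)] each $\Gamma_a$ is connected and has at least one edge;
\item[(P2)] starting from some basis, every point is reached by repeatedly completing two points to a triple.
\end{itemize}
\end{definition}

By (P1), every point lies in triples on at least two different lines.

\begin{examples}\label{ex}
The graphic matroid of $K_n$ is Pasch-connected for $n\ge4$. Its triples are the triangles, and a star is a basis as in (P2).

A finite projective geometry of rank $m\ge3$, with at least three points on each line, is also Pasch-connected. Indeed, if $\{a,b,c\}$ and $\{a,d,e\}$ are triples on different lines, then $b\vee d$ and $c\vee e$ meet in a point $f$, and $(a;b,c;d,e;f)$ is a Pasch configuration. Every basis satisfies (P2), by induction on the rank.
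\end{examples}

\begin{definition}
A \emph{partition representation} of $E$ is a finite set $X$ with surjections $\xi_a:X\to X_a$, $|X_a|\ge2$, such that $(\xi_a)_{a\in B}$ is a bijection onto $\prod_{a\in B}X_a$ for each basis $B$, and $\xi_a$ is a function of $(\xi_b,\xi_c)$ for each triple $\{a,b,c\}$.
\end{definition}

Fix $o\in X$, and write $0$ for each $\xi_a(o)$. For a triple we have $\xi_a=A(\xi_b,\xi_c)$, where $A$ is a Latin square. So $\pi_b=A(\cdot,0)$ and $\pi_c=A(0,\cdot)$ are bijections onto $X_a$. The formula $\pi_b(y)\cdot\pi_c(z)=A(y,z)$ defines a loop law on $X_a$, which we call the law $(a;b,c)$. The law $(a;c,b)$ is its opposite.

\begin{lemma}[compare \cite{abh}]\label{assoc}
For a Pasch configuration $(a;b,c;d,e;f)$, the laws $(a;b,c)$ and $(a;d,e)$ are equal, and are group laws. The bijection $\pi_e:X_e\to X_a$ of the triple $\{a,d,e\}$ carries the law $(e;f,c)$ to this law.
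\end{lemma}

\begin{proof}
The points $d,f,c$ are independent, so $(u,v,w)=(\xi_d,\xi_f,\xi_c)$ takes all possible values. Write $\xi_b=B(u,v)$ and $\xi_e=C(v,w)$, so that
$$\xi_a=A(B(u,v),w)=A'(u,C(v,w)).$$
Identify $X_b,X_c,X_d,X_e$ with $X_a$ by the maps $\pi$, and identify $X_f$ with $X_a$ by $v\mapsto A(B(0,v),0)=A'(0,C(v,0))$. Then $0$ is a two-sided unit for each of $A,A',B,C$. Putting successively $u=0$, $w=0$ and $v=0$ gives $A=C$, $B=A'$ and $A=A'$. The displayed equation is then the associative law.
\end{proof}

\begin{theorem}\label{class}
Let $X$ be a partition representation of a finite projective geometry $E$ of rank $m\ge3$. There are a finite field $F$, a finite $F$-vector space $V$, and an abelian group structure on $X$ with dual group $V^m$, such that:
\begin{itemize}
\item $E$ is the geometry of $F^m$;
\item the functions of $\xi_a$ are spanned by the characters in $a\otimes_FV\subseteq V^m$;
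\item the permutations of $X$ preserving every partition form the group $X\rtimes GL_F(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
For triples $\{a,b,c\}$ and $\{a,d,e\}$ on different lines, Lemma \ref{assoc} applies both to $(b,c),(d,e)$ and to $(c,b),(d,e)$. So each $X_a$ has one abelian group law, independent of all choices but $o$, and all the maps $\pi$ are isomorphisms. Thus $\xi_a=\pi_b\xi_b+\pi_c\xi_c$ for every triple.

Give $X$ the product group structure over a basis. By (P2), each $\xi_a$ is a homomorphism. Put $Y_a=\widehat{X_a}\subseteq\widehat X$ and $t=|Y_a|$. For a flat $S$, the group $\sum_{a\in S}Y_a$ has order $t^{\operatorname{rank}S}$. Counting orders, these groups form a sublattice $\Lambda$ of the subgroup lattice, isomorphic to the lattice of flats.

Write $\widehat X=Y_1\oplus\dots\oplus Y_m$ along the basis, and $V=Y_1$. A third point on the line $Y_1+Y_j$ is the graph of an isomorphism. So we can identify each $Y_j$ with $V$ in such a way that $G_{1j}(1)\in\Lambda$, where
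$$G_{ij}(\alpha)=\{ve_i-\alpha(v)e_j\mid v\in V\},\qquad\alpha\in\End(V).$$
The points of the line $Y_i+Y_j$ other than $Y_j$ are the $G_{ij}(\alpha)$, for $\alpha$ in a set $F_{ij}$. For distinct $i,j,l$ we have
\begin{align*}
G_{il}(\beta\alpha)&=\big(G_{ij}(\alpha)+G_{jl}(\beta)\big)\cap(Y_i+Y_l),\\
G_{12}(\alpha+\beta)&=\big([(G_{12}(\alpha)+Y_3)\cap(G_{13}(1)+Y_2)]+G_{32}(\beta)\big)\cap(Y_1+Y_2).
\end{align*}
Hence all the $F_{ij}$ contain $1$ and are equal to one subring $F$ of $\End(V)$. A nonzero $\alpha\in F$ is injective, since $G_{12}(\alpha)\cap Y_1=0$. So $F$ is a field by Wedderburn's theorem, and lines have $|F|+1$ points.

For $\lambda\in F^m$ with $\lambda_i=1$, the group
$$\{(\lambda_1v,\dots,\lambda_mv)\mid v\in V\}=\bigcap_{j\ne i}\Big(G_{ij}(-\lambda_j)+\sum_{l\ne i,j}Y_l\Big)$$
is a point of $\Lambda$. By counting, all points are of this form.

Finally, translations preserve the partitions. A permutation fixing $o$ and preserving them respects each group $X_a$, so it is an automorphism of $X$. Its dual preserves each $Y_a$, which means that it is an element of $GL_F(V)$ acting diagonally. Conversely, every such element preserves the partitions.
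\end{proof}

\section{Subfactors and planar algebras}

\subsection{Conventions}
All subfactors $(N\subseteq M)$ are irreducible, of type ${\rm II}_1$ and of finite index. We refer to \cite{p1} for the $2$-box space, its coproduct $*$ and its Fourier transform $\mathcal F$, and to \cite{bklr} for Q-systems.

The biprojections are the Jones projections $e_P$ of the intermediate subfactors $P$, and they form a finite lattice $[e_1,id]$. We write $|e_P|=[P:N]$. A biprojection $b$ is \emph{normal} if $b$ and $\mathcal F(b)$ are central. The planar algebra of an interval is written $\cP(b\le b')$, and it is Dedekind if $\cP$ is \cite[Section 4]{p1}.

Let $\cC$ be the unitary tensor category of $N$-$N$-bimodules generated by $L^2(M)$, and let $d$ denote the statistical dimension. We write $P$ also for the Q-system $L^2(P)$, so that $d(P)=[P:N]$. We use two standard facts.
\begin{itemize}
\item A unitary tensor functor taking one connected Q-system to another induces an embedding of their planar algebras.
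\item For a finite group $G$ acting outerly on the hyperfinite factor $R$, the Q-system $C(G/H)$ in $\Rep(G)$ gives the planar algebra of $(R^G\subseteq R^H)$.
\end{itemize}

\subsection{Affine planar algebras}\label{aff}
Let a finite group $H$ act on a finite abelian group $Y$. The subfactors
$$(R\rtimes H\subseteq R\rtimes(Y\rtimes H))\quad\text{and}\quad(R^{\widehat Y\rtimes H}\subseteq R^H)$$
have the same planar algebra, namely the $H$-fixed part of that of $(R\subseteq R\rtimes Y)$. Both of its $2$-box spaces are commutative, so it is Dedekind. Its biprojections correspond to the $H$-invariant subgroups of $Y$. The planar algebra $\cA(q,k,m)$ is the case $Y=(\F_q^k)^m$, $H=GL_k(\F_q)$.

\subsection{Permuting biprojections}
Two biprojections \emph{permute} if they commute for both the product and the coproduct. A normal biprojection permutes with every biprojection. The next lemma goes back to \cite{sw,wa}.

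\begin{lemma}\label{perm}
If $b=e_P$ and $b'=e_{P'}$ permute, then $|b\vee b'|\,|b\wedge b'|=|b|\,|b'|$. If moreover $P\cap P'=N$, then the multiplication $P\otimes P'\to P\vee P'$ is unitary.
\end{lemma}

\begin{proof}
Since $b$ and $b'$ commute, $E_{P'}$ restricts to $E_{P\cap P'}$ on $P$. So the multiplication $P\otimes_{P\cap P'}P'\to P\vee P'$ is isometric, and $|b|\,|b'|/|b\wedge b'|\le|b\vee b'|$.

The Fourier transforms of $b$ and $b'$ also commute. They are multiples of the corresponding biprojections of the dual, where the order is reversed and $|b|$ becomes $|id|/|b|$. The same inequality for the dual is the opposite inequality. So equality holds and the isometry is onto.
\end{proof}

In particular, a lattice of pairwise permuting biprojections is modular.

\begin{definition}\label{rep}
Let $(P_a)_{a\in E}$ be intermediate subfactors, different from $N$, which generate $M$. For a word $w=a_1\cdots a_r$, let
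$$m_w:P_{a_1}\otimes\dots\otimes P_{a_r}\to M$$
be the multiplication; for the empty word it is the unit. A word is \emph{independent} if its letters are distinct and independent. We say that $(P_a)$ \emph{represents} the matroid $E$ if, for each independent $w$ spanning a flat $S$, the map $m_w$ is an isometry onto $\bigvee_{a\in S}P_a$.
\end{definition}

\section{The group configuration for subfactor planar algebras}

\begin{theorem}\label{main}
Let $(P_a)$ represent a Pasch-connected matroid $E$. Then there are a partition representation $X$ of $E$, a transitive group $G$ of permutations of $X$ preserving the partitions, and a unitary tensor functor $\Rep(G)\to\cC$ taking the Q-systems $C(X_a)\subseteq C(X)$ to $P_a\subseteq M$. In particular, all the indices $[P_a:N]$ and $[M:N]$ are integers, and $(N\subseteq M)$ has finite depth.
\end{theorem}

We write a word $w$ also for the corresponding object of $\cC$. A morphism $g:w\to w'$ is \emph{product-preserving} if $m_{w'}g=m_w$. This property is stable under composition and tensor product. Since $m_{w'}$ is injective for $w'$ independent, we have:
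\begin{equation}\label{U}
\text{there is at most one product-preserving map $w\to w'$ if $w'$ is independent.}
\end{equation}
The following product-preserving morphisms are called the \emph{generators}:
\begin{itemize}
\item the unit $\eta_a:1\to a$ and the multiplication $\mu_a:aa\to a$;
\item the unitary $s_{a,b}=m_{ba}^*m_{ab}:ab\to ba$, for $a\ne b$;
\item the isometry $v_a^{bc}=m_{bc}^*m_a:a\to bc$, for each triple $\{a,b,c\}$.
\end{itemize}
Note that $s_{b,a}=s_{a,b}^{-1}$ and $v_a^{cb}=s_{b,c}v_a^{bc}$.

\begin{lemma}\label{flip}
For a Pasch configuration $(a;b,c;d,e;f)$,
$$v_a^{de}(v_a^{bc})^*=\big(1_d\otimes(v_e^{fc})^*\big)\big(v_b^{df}\otimes1_c\big).$$
\end{lemma}

\begin{proof}
We show that both sides are equal to $m_{de}^*m_{bc}$.

The word $bad$ is independent. Under the isometry $m_{bad}$, the ranges of $m_{bc}$ and $m_{de}$ are $P_b\otimes P_a\otimes1$ and $1\otimes P_a\otimes P_d$. So the product of their range projections is $m_am_a^*$. This gives $m_{de}^*m_{bc}=m_{de}^*m_am_a^*m_{bc}$, which is the left side.

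The word $dfc$ is also independent. We have $m_{bc}=m_{dfc}(v_b^{df}\otimes1)$ and $m_{de}=m_{dfc}(1\otimes v_e^{fc})$, and $m_{dfc}^*m_{dfc}=1$. This gives the right side.
\end{proof}

Let $s_{a,w}:aw\to wa$ be the unitary moving $a$ across the letters of $w$ one at a time. For now it is defined only if $a$ does not occur in $w$. We say that $a$ \emph{passes} $g:w\to w'$ if
$$(g\otimes1_a)\,s_{a,w}=s_{a,w'}\,(1_a\otimes g).$$
The morphisms which $a$ passes are stable under linear combination, composition, tensor product and adjoint.

\begin{lemma}\label{pass}
For each point $a$ there is a unitary $s_{a,a}:aa\to aa$ with which $a$ passes every generator. It is product-preserving, it satisfies $s_{a,a}^2=1$, and it is obtained from the generators by composition, tensor product and adjoint.
\end{lemma}

\begin{proof}
\emph{Step 1: $a$ passes a generator $g:w\to w'$ if $a$ is outside the flat spanned by $w'$.} Both sides of the required equality are product-preserving, and their target $w'a$ is independent. Apply \eqref{U}.

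\smallskip
\emph{Step 2: $a$ passes $s_{c,b}$ whenever $a,b,c$ are distinct.} By Step 1 we may assume that they lie on a line $\ell$. Choose a triple $\{b,d,f\}$ on another line. That line contains neither $a$ nor $c$. By Step 1 for the point $c$,
$$s_{c,b}=\big((v_b^{df})^*\otimes1\big)(1\otimes s_{c,f})(s_{c,d}\otimes1)(1\otimes v_b^{df}).$$
The lines $c\vee d$ and $c\vee f$ meet $\ell$ only in $c$. So by Step 1, $a$ passes every factor.

\smallskip
\emph{Step 3: definition of $s_{a,a}$.} Let $(a;b,c;d,e;f)$ be a Pasch configuration. The point $a$ is on neither of the lines of $\{b,d,f\}$ and $\{c,e,f\}$. By Lemma \ref{flip} and Step 1, $a$ passes $T=v_a^{de}(v_a^{bc})^*$. Hence it passes $T^*T$, which is the range projection of $v_a^{bc}$. So there is a unique unitary $u_{bc}:aa\to aa$ with
$$s_{a,bc}(1\otimes v_a^{bc})=(v_a^{bc}\otimes1)\,u_{bc}.$$
Since $a$ passes $T$, we get $u_{bc}=u_{de}$. By Step 2, $u_{bc}=u_{cb}$. By (P1), all these unitaries are equal, and we call them $s_{a,a}$. Now $s_{a,w}$ is defined for every word $w$, and $a$ passes every $v_a^{bc}$.

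\smallskip
\emph{Step 4: the remaining generators.} Let $b\ne a$, and choose a triple $\{a,d,e\}$ on a line not containing $b$. Put $v=v_a^{de}$. By Step 1 for the point $b$, we have $s_{b,a}=(v^*\otimes1)s_{b,de}(1\otimes v)$. By Steps 2 and 3, $a$ passes $s_{b,a}$, hence also $s_{a,b}$. It passes
$$\eta_a=v^*(\eta_d\otimes\eta_e)\quad\text{and}\quad\mu_a=v^*(\mu_d\otimes\mu_e)(1\otimes s_{e,d}\otimes1)(v\otimes v)$$
as well; these two formulas follow from \eqref{U}.

There remains $v_b^{cd}$, where $b\ne a$ and the line $\ell$ of $\{b,c,d\}$ contains $a$. After composing with $s_{c,d}$ if necessary, we may assume $d\ne a$. By (P1) there is a Pasch configuration $(b;c,d;e,h;f)$, and Lemma \ref{flip} gives
$$(v_b^{cd})^*=(v_b^{eh})^*\big(1_e\otimes(v_h^{fd})^*\big)\big(v_c^{ef}\otimes1_d\big).$$
The lines of the three triples on the right meet $\ell$ only in $b$, $d$ and $c$ respectively. So $a$ passes the first two factors by Step 1. It passes the third by Step 1 if $c\ne a$, and by Step 3 if $c=a$.

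\smallskip
\emph{Step 5: properties of $s_{a,a}$.} Take $v=v_a^{bc}$ and $v'=v_a^{de}$ on different lines. The points $b$ and $c$ pass $v'$ by Step 1. Therefore
$$(v\otimes v')\,s_{a,a}=(1_{bc}\otimes v')\,s_{a,bc}\,(1\otimes v)=s_{de,bc}\,(v'\otimes v),$$
where $s_{de,bc}$ moves $de$ across $bc$ and involves only pairs of distinct letters. This formula shows that $s_{a,a}$ is product-preserving. Exchanging $v$ and $v'$, and using $s_{bc,de}s_{de,bc}=1$, we get $s_{a,a}^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC_0$ be the smallest tensor $*$-subcategory of $\cC$, not necessarily full, which contains the words and the generators and has direct sums and subobjects. It has conjugates, since $\eta_a^*\mu_a$ is a self-duality of $a$.

Define $s_{w,w'}$ by moving the letters of $w$ across those of $w'$. The hexagon identities hold by construction. By Lemma \ref{pass}, $s_{w,w'}$ is natural in $w'$, and $s_{w',w}=s_{w,w'}^{-1}$. So it is also natural in $w$, and $s$ is a unitary symmetry on $\cC_0$.

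Choose a basis as in (P2), write it as a word $w_0$, and identify $M$ with $w_0$ through the unitary $m_{w_0}$. By \eqref{U}, the multiplication of $M$ is a composite of maps $s_{a,b}$ and $\mu_a$, so $M$ is a Q-system in $\cC_0$. It is commutative, because $s_{w_0,w_0}$ is product-preserving. The inclusion $P_a\to M$ belongs to $\cC_0$ for $a$ in the basis. If it does so for $b$ and $c$, then it does so for any third point $a$ of their line, since $m_a=m_{bc}v_a^{bc}$. By (P2) it does so for all points. In particular $M$ generates $\cC_0$.

We now use the Doplicher--Roberts theorem \cite{dr}: a symmetric ${\rm C}^*$-tensor category with conjugates, direct sums, subobjects and irreducible unit is unitarily equivalent to the category of finite dimensional unitary representations of a compact group $G$, where the symmetry is the flip with signs given by a central element $z\in G$ with $z^2=1$.

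Thus $M$ becomes a semisimple supercommutative algebra. Its odd part generates a nilpotent ideal, so is zero. Hence $M=C(X)$ for a finite $G$-set $X$, and $X$ is transitive because $M$ is connected. Since $M$ generates $\cC_0$, the action is faithful, so $G$ is finite and $z=1$. The subalgebra $P_a$ is $C(X_a)$ for a quotient $G$-set $X_a$, and Definition \ref{rep} shows that these quotients form a partition representation.

The required functor is the inclusion $\cC_0\to\cC$. It preserves the dimensions of connected Q-systems, so $[P_a:N]=|X_a|$ and $[M:N]=|X|$. Every irreducible object of $\cC$ occurs in the image of one of the finitely many irreducible representations of $G$, so the depth is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introA}]
Any two edges extend to a spanning tree, so the hypotheses say that $(P_a)$ represents the graphic matroid of $K_4$. Apply Theorem \ref{main}.
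\end{proof}

\begin{remark}
By the proof of Lemma \ref{assoc}, in Theorem \ref{introA} we have $X=T^3$ for a group $T$ of order $t$, and the six partitions are given by $u$, $v$, $w$, $uv$, $vw$, $uvw$.
\end{remark}

The following result contains Theorem \ref{introB}.

\begin{theorem}\label{proj}
Let $\Lambda$ be a sublattice of pairwise permuting biprojections of $\cP$, containing $e_1$ and $id$. Assume that $\Lambda$ is the lattice of a finite projective geometry of rank $m\ge3$. Then $\cP$ contains some $\cA(q,k,m)$, whose biprojections are exactly the elements of $\Lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{perm} and induction on the length of a word, the atoms of $\Lambda$ represent the geometry. Apply Theorem \ref{main}, then Theorem \ref{class}, with $q=|F|$ and $k=\dim_FV$. We get $G\subseteq X\rtimes GL_F(V)$. Restriction to $G$, followed by $\Rep(G)\to\cC$, embeds $\cA(q,k,m)$ in $\cP$, and takes the atoms to the atoms of $\Lambda$.
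\end{proof}

\section{Extension to rank two}

Let $M_{q+1}$ be the lattice of height two with $q+1\ge3$ atoms; here $q$ is any integer. If it is the lattice of a Dedekind subfactor, then by Lemma \ref{perm} the atoms $P_a$ have a common index $t$ over $N$, and $[M:N]=t^2$. The bimodules $W_a=P_a\ominus N$ are orthogonal, so $1+(q+1)(t-1)\le t^2$. That is, $t\ge q$.

\begin{examples}\label{fib}
Theorems \ref{main} and \ref{proj} are false in rank two. Let $\mathcal B$ be the Fibonacci category, with nontrivial simple object $\tau$. The tensor product functor $\mathcal B^{\boxtimes3}\to\mathcal B$ gives the Q-system
$$1\oplus(\tau\boxtimes\tau\boxtimes1)\oplus(\tau\boxtimes1\boxtimes\tau)\oplus(1\boxtimes\tau\boxtimes\tau)\oplus(\tau\boxtimes\tau\boxtimes\tau)$$
of the three-interval subfactor \cite{klm}. Its dimension is $t^2$, with $t=(5+\sqrt5)/2$. Its three evident subalgebras of dimension $t$ represent a line with three points. Each $2$-box space has dimension five and contains five orthogonal nonzero projections, so this subfactor is Dedekind.
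\end{examples}

\begin{theorem}\label{two}
Let $\cP$ be Dedekind, with lattice $M_{q+1}$ and index $q^2$. Then $q$ is a prime power, and $\cP$ is the planar algebra of $(R\rtimes D\subseteq R\rtimes(\F_q^2\rtimes D))$ for a subgroup $D\subseteq\F_q^\times$. In particular $\cP$ is of type $(q,1,2)$.
\end{theorem}

\begin{proof}
We write tensor products by juxtaposition, and $[x:y]$ for the multiplicity of an irreducible $y$ in $x$. Since $t=q$, we have $M=1\oplus\bigoplus_aW_a$. Let $\cW_a$ be the set of irreducible summands of $W_a$. These sets are stable under conjugation. They are disjoint and do not contain $1$, because the biprojections are central. From $P_aP_b\simeq M$ we get
\begin{equation}\label{ww}
W_aW_b\simeq\bigoplus_{c\ne a,b}W_c\qquad(a\ne b).
\end{equation}

\emph{Step 1: a fusion subcategory.} Write $W_aW_a=Y_a\oplus Z_a$, where $Y_a$ collects the summands lying in $\cW_a$. By \eqref{ww} and Frobenius reciprocity, $Z_a$ has no summand in any $\cW_b$. For $c\ne a$, \eqref{ww} gives
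$$W_aW_aW_c\simeq(q-1)W_c\oplus(q-2)\bigoplus_{e\ne a,c}W_e.$$
Let $z$ be an irreducible summand of $Z_a$. If $zW_c$ had a summand in $\cW_e$ with $e\ne c$, then $z$ would occur in $W_eW_c$, which is impossible. So all summands of $zW_c$ are in $\cW_c$. Since $Y_aW_c$ has no summand in $\cW_c$, we get $Z_aW_c\simeq(q-1)W_c$. Moreover $z$ occurs in $W_cW_c$, hence in $Z_c$.

So the set $\cD$ of irreducible summands of $Z_a$ does not depend on $a$. It is also the set of common summands of $W_aW_a$ and $W_bW_b$, for any $a\ne b$. It consists of the irreducible $z$ such that, for every $c$, all summands of $zW_c$ are in $\cW_c$. Hence $\cD$ spans a fusion subcategory. Put $n=\sum_{z\in\cD}d(z)^2$.

The matrix of $Z_a$ acting on the span of $\cW_c$ has one strictly positive block for each $\cD$-orbit, and $W_c$ is a positive eigenvector. By the Perron--Frobenius theorem, $W_c$ is proportional to $\sum_xd(x)x$ on each block. Therefore
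$$[zW_c:x]=d(z)[W_c:x]\qquad(z\in\cD,\ x\in\cW_c).$$

\emph{Step 2: every $x\in\cW_a$ has dimension $n$.} Let $\iota={}_NL^2(M)_M$. The only summand of $\iota\bar\iota=M$ in $\cD$ is $1$. So the bimodules $z\iota$, for $z\in\cD$, are irreducible and inequivalent. We have $[x\iota:z\iota]=[zM:x]\ge d(z)$, and thus $d(x)\ge n$.

For $y\in\cW_b$ with $b\ne a$, the bound $[\bar xx:z]=[xz:x]\le d(z)$ and its analogue for $y$ give
\begin{equation}\label{end}
\dim\End(xy)=\sum_{z\in\cD}[\bar xx:z]\,[y\bar y:z]\le n.
\end{equation}
So $xy$ is a sum of at most $n$ irreducibles, all in sets $\cW_c$ with $c\ne a,b$.

Choose $x$ of the largest dimension among all the sets $\cW_c$, say $x\in\cW_a$. Then $d(x)d(y)\le nd(x)$, so $d(y)=n$ for every $y\in\cW_b$ with $b\ne a$. The summands of $xy$ therefore have dimension $n$. This gives $d(x)n\le n^2$, so $d(x)=n$.

It follows that, for all $x\in\cW_a$ and $y\in\cW_b$ with $a\ne b$, the product $xy$ is multiplicity free and \eqref{end} is an equality. In particular the $\cD$-parts of $x\bar x$ and $\bar xx$ are both $\bigoplus_zd(z)z$.

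\smallskip
\emph{Step 3: a group.} Fix $b$ and $y\in\cW_b$. The $\cD$-part of $y\bar y$ is a sub-Q-system. It gives a factorization $y=\kappa y_0$ through some factor $Q$, with $\kappa\bar\kappa\simeq\bigoplus_zd(z)z$ and $d(\kappa)=d(y_0)=\sqrt n$.

Let $x\in\cW_a$ with $a\ne b$. Then $\dim\End(x\kappa)=n$, so the embedding $\End(x\kappa)\to\End(xy)$ is onto. Hence $x\kappa$ is multiplicity free, and for each irreducible summand $\xi$ the bimodule $w=\xi y_0$ lies in some $\cW_c$ with $c\ne a$. So $d(\xi)=\sqrt n$, and $x\simeq\xi\bar\kappa$ by Frobenius reciprocity and dimension.

Now $\xi\bar\xi$ is contained in both $x\bar x$ and $w\bar w$, so its summands are in $\cD$. It has dimension $n$, so it is the whole $\cD$-part of $x\bar x$. This gives $z\xi\simeq d(z)\xi$ for $z\in\cD$.

Let $g$ be an irreducible summand of $\bar\kappa\xi$. Then $\kappa g$ is contained in $\kappa\bar\kappa\xi$, a multiple of $\xi$. So $\kappa g\simeq d(g)\xi$, and $[\bar\kappa\xi:g]=d(g)$. But $\bar\kappa\xi\bar\kappa\simeq\bar\kappa x$ is conjugate to $\bar x\kappa$, which is multiplicity free. Hence $d(g)=1$.

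We have shown that $\bar\kappa x\kappa$ is a sum of invertible $Q$-$Q$-bimodules when $x\in\cW_a$ with $a\ne b$. Every element of $\cD\cup\cW_b$ occurs in a product of two such $x$. So $\bar\kappa M\kappa$ is a sum of invertible bimodules.

The Q-system $\bar\kappa M\kappa$ is connected, since $\dim\Hom(\kappa\bar\kappa,M)=1$. Therefore its summands have multiplicity one and form a group $G$ of order $nq^2$. Its sub-Q-system $\bar\kappa\kappa$ corresponds to a subgroup $D$ of order $n$. The Q-system structure identifies the category spanned by $G$ with that of $G$-graded Hilbert spaces, and these two Q-systems with $\mathbb C[D]\subseteq\mathbb C[G]$. Thus $\cP$ is the planar algebra of $(R\rtimes D\subseteq R\rtimes G)$.

\smallskip
\emph{Step 4: a field.} Let $g\in G\setminus D$. It occurs in $\bar\kappa x\kappa$ for some $x$ in some $\cW_a$, and $x\simeq\kappa g\bar\kappa$ by dimension. So $\bigoplus_{s,s'\in D}sgs'\simeq\bar\kappa x\kappa$ is multiplicity free, which means that $D\cap gDg^{-1}=1$. By Frobenius' theorem, $G=Y\rtimes D$ with $|Y|=q^2$, and $D$ acts faithfully on $Y$. The atoms $P_a$ correspond to $q+1$ invariant subgroups $Y_a$ of order $q$ with trivial pairwise intersections. They cover $Y$, and $Y=Y_bY_a$ for $a\ne b$.

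We finish with an argument of J. Andr\'e \cite{an}. Suppose that $u\in Y_a$ and $huh^{-1}\in Y_b$, with $h\in Y$ and $b\ne a$. Writing $h=h_bh_a$ gives $h_auh_a^{-1}\in Y_a\cap Y_b$, so $u=1$. Hence each $Y_a$ is normal. The $Y_a$ then commute pairwise, and as there are at least three of them, $Y$ is abelian. We write it additively.

Let $K$ be the ring of endomorphisms of $Y$ preserving each $Y_a$. Suppose that $\alpha\in K$ kills a nonzero $u\in Y_a$. For $u'\notin Y_a$, the elements $u'$ and $u+u'$ lie in different subgroups $Y_b$, and have the same image, so $\alpha u'=0$. Thus $\alpha=0$. So $K$ is a finite field, and $D\subseteq K^\times$. Every $K$-subspace of $Y$ is $D$-invariant, hence equal to $0$, to $Y$, or to some $Y_a$. Therefore the $Y_a$ are $K$-lines, $|K|=q$ and $Y=K^2$. The last assertion follows from Subsection \ref{aff}.
\end{proof}

\section{Applications}

\subsection{Applications to generation}

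\begin{proof}[Proof of Theorem \ref{introC}]
The biprojections are central. So $r$ minimal projections generate the same biprojection as their central supports. Give each minimal central projection $p$ the weight $[M:N]\,tr(p)>0$, and each $r$-tuple the product of the weights. The tuples lying under a biprojection $c$ have total weight $|c|^r$. By M\"obius inversion, those generating $id$ have total weight
$$\varphi_r=\sum_c\mu(c,id)\,|c|^r.$$
So $id$ is generated by $r$ minimal projections if and only if $\varphi_r\ne0$.

Only meets of maximal biprojections contribute to $\varphi_r$. They lie in the top interval $[b_0,id]$, where $b_0$ is the meet of all maximal biprojections. This interval is complemented and modular. By the Birkhoff--Menger theorem \cite{gr}, it is a direct product of intervals $[b_i,id]$, each of which is a two-element chain, some $M_{q_i+1}$, or a projective geometry with $q_i+1$ points on each line. Let $m_i$ be the height of $[b_i,id]$. By Lemma \ref{perm}, all its covering pairs have the same index $t_i>1$, and the index is multiplicative over the factors. The usual formula for the characteristic polynomial of a projective geometry, which also holds for $M_{q+1}$, gives
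$$\varphi_r=|b_0|^r\prod_i\prod_{j=0}^{m_i-1}\big(t_i^r-q_i^j\big).$$
We examine when the $i$-th factor vanishes.
\begin{itemize}
\item If $m_i=1$, it equals $t_i^r-1$ and never vanishes.
\item If $m_i=2$, then $t_i\ge q_i$, so it vanishes only for $r=1$ and $t_i=q_i$. By Theorem \ref{two}, $\cP(b_i\le id)$ is then of type $(q_i,1,2)$.
\item If $m_i\ge3$, then $\cP(b_i\le id)$ is of some type $(q_i,k_i,m_i)$ by Theorem \ref{introB}. So $t_i=q_i^{k_i}$, and the factor vanishes exactly for $r<m_i/k_i$.
\end{itemize}
Thus $\varphi_r=0$ implies that some $\cP(b\le id)$ is of a type $(q,k,m)$ with $r<m/k$.

Conversely, an interval $[b,id]$ of such a type has $m\ge2$, and is complemented and directly indecomposable. So it lies in one factor $[b_i,id]$, with $q_i=q$, $t_i=q^k$ and $m_i\ge m$. Then $\varphi_r=0$. This proves the formula.

Finally, an interval $[b,id]$ of type $(q,k,m)$ with $m>k$ contains an interval $[b',id]$ of height $k+1$. That interval is of type $(q,k,k+1)$, by Theorem \ref{introB} if $k\ge2$ and by Theorem \ref{two} if $k=1$.
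\end{proof}

For a distributive lattice all the $m_i$ equal $1$, and we recover the main theorem of \cite{p1}. For an abelian group we recover the minimal number of generators.

\begin{corollary}
A Dedekind subfactor $(N\subseteq M)$ which is not w-cyclic has an intermediate subfactor $P$ such that $(P\subseteq M)$ has finite depth and index $q^{k(k+1)}$, for some prime power $q$ and some $k\ge1$.
\end{corollary}

\begin{remark}
It is asked in \cite{p1} whether a Dedekind planar algebra is distributive as soon as it is w$^\star$-cyclic. The answer is no. By Theorem \ref{introC}, all intervals of $\cA(q,2,2)$ and of its dual are w-cyclic, while its lattice is $M_{q+1}$.
\end{remark}

\subsection{Applications to the realization of lattices}\label{real}

\begin{corollary}
The following finite modular lattices do not embed, as lattices of pairwise permuting biprojections, in any irreducible subfactor planar algebra. In particular no Dedekind subfactor realizes them.
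\begin{itemize}
\item[(1)] The lattice of any finite non-Desarguesian projective plane.
\item[(2)] The Hall--Dilworth lattice \cite{hd} with $42$ elements, obtained from the subspace lattices of $\F_2^3$ and $\F_3^3$ by gluing a top covering pair of the first to a bottom covering pair of the second.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{proj} to the intermediate planar algebra spanned by each plane. This proves (1). In (2), the index of the common covering pair would be a nontrivial power of both $2$ and $3$.
\end{proof}

\begin{corollary}
Let $L$ be a finite complemented lattice having no direct factor $M_n$ with $n\ge3$. Then $L$ is the lattice of a Dedekind subfactor if and only if it is a direct product of subspace lattices of finite vector spaces.
\end{corollary}

\begin{proof}
Necessity follows from modularity, the Birkhoff--Menger theorem and Theorem \ref{introB}. For sufficiency, apply Subsection \ref{aff} to $Y=\bigoplus_i(\F_{q_i}^2)^{m_i}$ and $H=\prod_iGL_2(\F_{q_i})$. The $H$-modules $\F_{q_i}^2$ are simple and pairwise non-isomorphic, with endomorphism fields $\F_{q_i}$. So the invariant subgroups of $Y$ form the product of the subspace lattices of the $\F_{q_i}^{m_i}$.
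\end{proof}

The case left open is height two with $t>q$.

\begin{problem}
Is there a Dedekind subfactor with lattice $M_{q+1}$, where $q\ge2$ is not a prime power? By Theorem \ref{two}, its index would exceed $q^2$.
\end{problem}

\end{document}
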